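\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Honest but unjust: who can win a symmetric tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament chooses one of $n$ players on the basis of finitely many
two-player matches. It is symmetric if it treats all players alike, and honest
if nobody can ever gain by losing a match. When the players are ranked by
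strength, which vectors of winning probabilities can such a tournament
produce? Hegarty, Martinsson and Wedin (2018) answered this question for three
players. They conjectured that in general the answer is a certain polytope
with $(3^{n-1}+1)/2$ corners, in which the best player gets at least $1/n$ and
the worst gets at most $1/n$. We disprove the conjecture for every $n\ge4$,
and we find the exact answer for all large $n$: apart from boundary points,
the only restriction is that no player other than the best can get more than
$1/2$. In particular, the two weakest players can share almost all of the
winning probability in a round robin where it is always strictly better to win
a match than to lose it.
\end{abstract}

\section{Introduction}

In 2000, Schwenk \cite{Sch} showed that a seeded knockout tournament can give
the second best player a better chance than the best. A player who can
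influence the seeding may then profit from throwing a preliminary match.

This paper asks how much of the anomaly survives when all such incentives are
removed. There are $n$ players, and $i$ beats $j$ in a single match with
probability $p_{ij}$. The players are numbered from strongest to weakest, in
the sense that $p_{ij}$ is nonincreasing in $i$ and nondecreasing in $j$; the
matrix $P=(p_{ij})$ is then called \emph{doubly monotonic}. We require the
tournament to be \emph{symmetric}, so that the names of the players are
irrelevant, and \emph{honest}, so that losing a match is never an advantage
(see \S\ref{subsec:def}). Its \emph{win vector} lists the probabilities that
the players win the tournament. Let $\A_n$ be the closure of the set of all
win vectors obtained in this way. What is $\A_n$?

The question is due to Hegarty, Martinsson and Wedin \cite{HMW}. Write
$\Delta_n$ for the set of probability vectors in $\R^n$. They observed that
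$\A_n$ is contained in
\[
\B_n=\{x\in\Delta_n:\ x_i\le 1/2 \text{ for all } i\ge2\},
\]
and they proved that $\A_3=\{x\in\B_3: x_1\ge 1/3\ge x_3\}$. For general $n$
they constructed a polytope $\A_n^*\subseteq\A_n$ with $(3^{n-1}+1)/2$
corners, and conjectured that $\A_n=\A_n^*$ \cite[Conjecture 4.2]{HMW}. The
corners of $\A_n^*$ arise from the uniform vector by moving mass from weaker
players to stronger ones, so the conjecture implies that
\begin{equation}\label{eq:conj}
x_1\ge 1/n\ge x_n \qquad\text{for all } x\in\A_n .
\end{equation}

Our main result is that for large $n$ the simple upper bound is the truth.

\begin{theorem}\label{thm:main}
If $n\ge10^4$, then $\A_n=\B_n$.
\end{theorem}

Thus $\A_n$ has only $\binom n2+1$ corners. The best player's chance can be
arbitrarily close to $0$, and the worst player's arbitrarily close to $1/2$.
A different construction shows that the conjecture fails as soon as there are
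four players.

\begin{theorem}\label{thm:four}
If $n\ge4$, then $\A_n$ contains a neighborhood of $(1/n,\dots,1/n)$ in
$\Delta_n$. In particular, both inequalities in \eqref{eq:conj} fail,
$\A_n\ne\A_n^*$, and the winning probabilities can come in any of the $n!$
strict orders.
\end{theorem}

Besides the results above, it was shown in \cite{HMW} that $\A_n$ is a finite
union of polytopes, and that, in essence, tournaments which begin by excluding
a random player from all matches give no counterexample. We know of no later
progress on the conjecture. Our results leave open the exact shape of $\A_n$
for $4\le n<10^4$. Some lower bound on $n$ is needed in
Theorem~\ref{thm:main}, since we show in \S\ref{sec:open} that $\A_n\ne\B_n$
for $3\le n\le6$.

\subsection{Examples}

\begin{itemize}
\item Let every pair play many matches, and choose uniformly among the players
with the most wins. If player $1$ is strictly the strongest, the win vector
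tends to $(1,0,\dots,0)$.

\item The next example is from \cite{HMW}. Let $n=3$, $p_{12}=p_{23}=1/2$ and
$p_{13}=1$. A random player sits out while the other two play many matches. If
one of them wins at least three quarters of these, he wins the tournament.
Otherwise the idle player wins. The win vector tends to $(2/3,0,1/3)$.

\item Here is a quick counterexample to \eqref{eq:conj} for $n\ge5$. Take a
doubly monotonic $P$ with distinct off-diagonal entries and with
$\theta:=p_{12}>p_{2n}$. A random player acts as referee and cannot win. Each
of the other $n-1$ contestants plays him many times. A contestant's
\emph{mark} is his winning frequency, rounded to the nearest entry of $P$ and
then capped at $\theta$. He is a \emph{claimant} if the marks of the other
contestants form one of the sets
\[
S_k=\{\theta\}\cup\{p_{jk}: j\ne 1,k,n\},\qquad 2\le k\le n-1 .
\]
Different sets $S_k$ share only $\theta$, so two claimants must see the same
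set and have equal marks. Hence there are at most two claimants. If no mark is
$\theta$, choose a uniform contestant. Otherwise give each claimant
probability $\alpha=\frac{n-2}{2(n-1)}$, and split the rest equally among the
contestants with mark $\theta$. This is honest, because nobody affects his own
claim and $1-2\alpha=\frac1{n-1}$. In the limit, player $n$ wins with
probability at least $\frac{n-2}{n}\alpha>\frac12-\frac3{2n}$.
\end{itemize}

\subsection{Formal definitions}\label{subsec:def}

We use the model of \cite{HMW}. Let $[n]=\{1,\dots,n\}$, and let
$e_1,\dots,e_n$ be the unit vectors of $\R^n$. A \emph{match matrix} is a
matrix $Q\in[0,1]^{n\times n}$ with $q_{ij}+q_{ji}=1$ for all $i,j$. Whenever
we change $q_{ij}$, it is understood that $q_{ji}$ changes with it. A
permutation $\sigma$ of $[n]$ acts by
$(\sigma Q)_{\sigma(i)\sigma(j)}=q_{ij}$.

\begin{definition}
A \emph{tournament} is a randomized algorithm that calls for a bounded number
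of matches, one at a time, and then names a winner. Let $\pi_i(Q)$ be the
probability that it names $i$ when the matches are decided independently
according to $Q$. The \emph{win vector} at $Q$ is
$\pi(Q)=(\pi_1(Q),\dots,\pi_n(Q))$.
\begin{itemize}
\item The tournament is \emph{symmetric} if
$\pi_{\sigma(i)}(\sigma Q)=\pi_i(Q)$ for all $i,\sigma,Q$.
\item It is \emph{honest} if the following holds in every state in which a
player $i$ is about to play, and for every match matrix $Q$ governing the
later matches: the probability $\pi_i^+(Q)$ that $i$ is named after winning
this match is at least the probability $\pi_i^-(Q)$ that he is named after
losing it.
\end{itemize}
\end{definition}

In a \emph{round robin}, every pair plays the same number of matches on a
fixed schedule. Afterwards the winner is drawn from a distribution that
depends on the results. A round robin is \emph{strictly honest} if
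$\pi_i^+(Q)>\pi_i^-(Q)$ always holds.

A match matrix is \emph{generic} if its $n(n-1)$ off-diagonal entries are
distinct and lie in $(0,1)$. Almost every doubly monotonic matrix is generic.
Our tournaments, like those of \cite{HMW}, are designed for a given $P$.
Symmetry and honesty hold for all match matrices.

\subsection{Background and related methods}

A tournament simulates an $n$-sided die from $\binom n2$ coins of unknown
bias. As in the simulation of one coin by another \cite{KO,MP}, a polynomial
with suitable coefficients in the basis $p^k(1-p)^{N-k}$ can be read as a
procedure acting on a block of $N$ tosses. For tournaments, the passage from
monotone maps to round robins is due to \cite[Section 6]{HMW}. We prove the
version that we need in Proposition~\ref{prop:rr}.

The difficulty in Theorem~\ref{thm:main} is that somebody has to win. It is
easy to give probability $1/2$ to a player whenever the matches among the
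others show that he is one of the two weakest. But the remaining probability
must be handed out, and its recipients may be able to void these claims by
losing. This resembles budget balance in mechanism design, and we borrow two
ideas from that subject. One is to give the surplus to an agent whose data are
ignored \cite{GL}. The other is to use alternating sums to measure, and to
reduce, the resulting imbalance \cite{Wa,GC,Mo}. In our setting these sums
almost always vanish, because only boundedly many players matter. The proof of
this uses the known fact that the small minimal vertex covers of a graph have
a small union \cite{Da,DM}.

\subsection{Plan of the paper}

Section~\ref{sec:many} proves Theorem~\ref{thm:main} and extends it to players
who cannot be ranked. Section~\ref{sec:four} proves Theorem~\ref{thm:four}.
Section~\ref{sec:open} contains an upper bound for small $n$ and some
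questions.

\section{Tournaments with many players}\label{sec:many}

We prove the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
Let $n\ge10^4$, and let $P$ be generic and doubly monotonic. For
$x\in\Delta_n$ the following are equivalent.
\begin{itemize}
\item[I] $x$ is the win vector at $P$ of a symmetric, strictly honest round
robin.
\item[II] $x$ is the win vector at $P$ of a symmetric honest tournament.
\item[III] $x_i>0$ for all $i$, and $x_i<1/2$ for all $i\ge2$.
\end{itemize}
\end{theorem}

Clearly I implies II, and II $\Rightarrow$ III is essentially in \cite{HMW}.
The new part is III $\Rightarrow$ I.

\subsection{Tournament $\Rightarrow$ Inequalities}

Say that $k$ \emph{dominates} $j\ne k$ in $P$ if $p_{kl}\ge p_{jl}$ for all
$l\in[n]$. In a doubly monotonic matrix, player $1$ dominates all the others.

\begin{proposition}[{cf.\ \cite[Section 3]{HMW}}]\label{prop:nec}
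Consider a symmetric honest tournament with $n\ge3$ players.
\begin{itemize}
\item[(a)] $\pi_i(Q)$ is nondecreasing in each $q_{ij}$.
\item[(b)] If $j$ is dominated in a match matrix $P$, then $\pi_j(P)\le1/2$.
\item[(c)] If all entries of $P$ lie in $(0,1)$, then $\pi_i(P)>0$ for all
$i$, and the inequality in (b) is strict.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q'$ be obtained from $Q$ by adding $\delta>0$ to $q_{ij}$. Play the first
$t$ matches according to $Q'$ and the rest according to $Q$. Passing from
$t-1$ to $t$ changes the winning probability of $i$ by
\[
\delta\,\Ex\big[\one\{\text{match $t$ is between $i$ and $j$}\}\,
(\pi_i^+(Q)-\pi_i^-(Q))\big]\ge0 .
\]
Summing over $t$ gives (a).

Suppose that $k$ dominates $j$. Obtain $Q$ from $P$ by setting $q_{jk}=1/2$
and $q_{jl}=p_{kl}$ for $l\ne j,k$. By (a) and symmetry,
$\pi_j(P)\le\pi_j(Q)=\pi_k(Q)$, which gives (b).

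When all entries equal $1/2$, each player wins with probability $1/n$.
Changing to another matrix with entries in $(0,1)$ multiplies the probability
of each run of the algorithm by a positive factor, so all winning
probabilities stay positive. Applied to $P$, and to a third player at $Q$,
this gives (c).
\end{proof}

\subsection{Rules and round robins}

Fix a generic matrix $P$, and put $M=n(n-1)$. List the values taken by its
entries, including $1/2$, as $v_0<v_1<\dots<v_M$. Then $v_{M-k}=1-v_k$. Let
$\G$ be the finite set of match matrices with entries in $\{v_0,\dots,v_M\}$.

\begin{definition}
A map $f:\G\to\R^n$ is \emph{equivariant} if
$f_{\sigma(i)}(\sigma Q)=f_i(Q)$ for all $i,\sigma,Q$. It is \emph{monotone}
if $f_i(Q)$ is nondecreasing in $q_{ij}$ for all $i\ne j$. A \emph{rule} is an
equivariant monotone map $f:\G\to\Delta_n$.
\end{definition}

The set $R(P)=\{f(P): f\text{ is a rule}\}$ is convex. Interiors are always
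taken in the hyperplane $\sum_i x_i=1$.

\begin{proposition}\label{prop:rr}
Every interior point of $R(P)$ is the win vector at $P$ of a symmetric,
strictly honest round robin.
\end{proposition}

\begin{proof}
Let $x$ be an interior point. Choose rules $f^1,\dots,f^n$ such that $x$ is
interior to the simplex with vertices $f^1(P),\dots,f^n(P)$.

Let every pair play $N$ matches, and let $X$ be the match matrix of winning
frequencies. Round each entry of $X$ to the nearest $v_k$, breaking ties
toward $1/2$, and call the result $[X]$. This rounding is nondecreasing and
commutes with $t\mapsto1-t$, so $[X]\in\G$. Put
\[
b_i(X)=\binom n2^{-1}\sum_{j\ne i}X_{ij},\qquad
F^k(X)=(1-\eta)f^k([X])+\eta\,b(X)\in\Delta_n .
\]
When the matches are played according to $P$, the probability that $[X]=P$
tends to $1$ as $N\to\infty$. For large $N$ and small $\eta>0$ we can
therefore write $x=\sum_k\alpha_k\,\Ex F^k(X)$ with $\alpha\in\Delta_n$.

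Draw the winner from $F(X)=\sum_k\alpha_kF^k(X)$. This round robin is
symmetric, and its win vector at $P$ is $x$. Turning one loss of player $i$
into a win, with all other results fixed, raises $F_i(X)$ by at least
$\eta/(N\binom n2)$. So it is strictly honest.
\end{proof}

\subsection{Handing out the remainder}

In the next lemma, $g_i$ is a probability promised to player $i$. One should
think of $w(B)$ as an amount that is sure to be left over, whatever the
players in $B$ do. Equivariance of $w$ means that
$w(\sigma B;\sigma Q)=w(B;Q)$.

\begin{lemma}\label{lem:balance}
Let $s\ge1$, $n\ge100s$ and $n^4\ge400s^7$. Suppose that we are given
equivariant families of numbers $g_i(Q)\ge0$ and $w(B;Q)\ge0$, for $Q\in\G$,
$i\in[n]$ and $B\subset[n]$ with $|B|\le7$, such that:
\begin{itemize}
\item[(a)] $g$ is monotone, and $\sum_ig_i(Q)+w(\emptyset;Q)=1$;
\item[(b)] $w(B;Q)$ depends only on the entries $q_{kl}$ with $k,l\notin B$,
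and it does not increase when $B$ is enlarged;
\item[(c)] for each $Q$ there is a set $J$ of at most $s$ players with
$w(B;Q)=w(B\cap J;Q)$ for all $B$.
\end{itemize}
Then there is a rule $f$ with $f_i(Q)\ge g_i(Q)$ for all $i$ and $Q$.
\end{lemma}

\begin{proof}
We omit $Q$ from the notation, and write $w_i=w(\{i\})$. Define
\[
d(A)=\sum_{B\subseteq A}(-1)^{|B|}w(B),\qquad
d_i(A)=\sum_{B\subseteq A}(-1)^{|B|}w(B\cup\{i\}),
\]
the first for $|A|\le7$ and the second for $|A|\le6$ and $i\notin A$. By (b),
neither $w_i$ nor $d_i(A)$ depends on the entries involving $i$, and for
nonempty $A$,
\begin{equation}\label{eq:dbound}
|d(A)|\le2^{|A|-1}w(\emptyset),\qquad |d_i(A)|\le2^{|A|-1}w_i .
\end{equation}
If $A$ contains a player $z\notin J$, then by (c) the terms for $B$ and
$B\cup\{z\}$ cancel for every $B\subseteq A\setminus\{z\}$. Hence
\begin{equation}\label{eq:dzero}
d(A)=d_i(A)=0\quad\text{unless } A\subseteq J .
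\end{equation}
Also $d(A)=d_i(A)+d(A\cup\{i\})$. So if $z_1,\dots,z_7$ are distinct players
and $A_k=\{z_1,\dots,z_k\}$, then
\begin{equation}\label{eq:telescope}
w(\emptyset)=w_{z_1}+\sum_{k=2}^7d_{z_k}(A_{k-1})+d(A_7).
\end{equation}

We average this identity, with a bias toward choosing a successful player
first. Let $\rk(v_k)=k/M$, so that $\rk(q_{ij})+\rk(q_{ji})=1$, and put
\[
\beta_i=\frac1{2n}+\frac1M\sum_{j\ne i}\rk(q_{ij}).
\]
Then $\sum_i\beta_i=1$ and $\frac1{2n}\le\beta_i\le\frac3{2n}$. Choose $z_1$
with distribution $\beta$, and then $z_2,\dots,z_7$ uniformly without
replacement from the other players. For $i\ne j$ let
\[
c_{ij}=\sum_{k=2}^7\Ex\big[\one\{z_k=i\}\,d_i(A_{k-1})\ \big|\ z_1=j\big],
\qquad\text{and let}\qquad \rho=\Ex\,d(A_7).
\]
The conditional law given $z_1$ does not depend on $Q$. Thus $c_{ij}$ does not
depend on the entries involving $i$. Taking expectations in
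\eqref{eq:telescope} gives
\begin{equation}\label{eq:sum}
w(\emptyset)=\sum_i\Big(\beta_iw_i+\sum_{j\ne i}\beta_jc_{ij}\Big)+\rho .
\end{equation}

Next we bound the correction terms. By \eqref{eq:dzero}, $c_{ij}=0$ unless
$j\in J$. Given $z_1=j$ and $z_k=i$, the probability that
$z_2,\dots,z_{k-1}$ all lie in $J$ is at most $(s/(n-2))^{k-2}$. So by
\eqref{eq:dbound},
\[
|c_{ij}|\le\frac{w_i}{n-1}\sum_{k=2}^7\Big(\frac{2s}{n-2}\Big)^{k-2}
\le\frac{2w_i}{n}.
\]
Similarly, $A_7\subseteq J$ with probability at most $\frac32(s/n)^7$, so
$|\rho|\le96(s/n)^7w(\emptyset)$. Since $w_i=w(\emptyset)$ for $i\notin J$, we
have $\sum_iw_i\ge0.99\,n\,w(\emptyset)$. Put $\varepsilon=\rho/\sum_iw_i$ if
$w(\emptyset)>0$, and $\varepsilon=0$ otherwise. In both cases
\[
\varepsilon\sum_iw_i=\rho,\qquad
|\varepsilon|\le\frac{100s^7}{n^8}\le\frac1{4n^4}.
\]

Now define
\[
f_i=g_i+(\beta_i+\varepsilon)w_i+\sum_{j\ne i}\beta_jc_{ij}.
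\]
This map is equivariant, since $J$ was used only in the estimates. By (a) and
\eqref{eq:sum}, its coordinates add up to $1$. Moreover
\[
f_i-g_i\ \ge\ w_i\Big(\frac1{2n}-\frac1{4n^4}
-s\cdot\frac3{2n}\cdot\frac2n\Big)\ \ge\ 0 .
\]
It remains to check monotonicity. Raise $q_{ij}$ from $v_k$ to $v_{k+1}$. Then
$g_i$ does not decrease, and $w_i$ and all the $c_{il}$ stay the same. The
weight $\beta_i$ rises by $M^{-2}\ge n^{-4}$, the weight $\beta_j$ falls by
$M^{-2}$, and the other weights are unchanged. Finally, $\varepsilon$ changes
by at most $1/(2n^4)$. So $f_i$ increases by at least
\[
\frac{w_i-c_{ij}}{M^2}-\frac{w_i}{2n^4}\ \ge\
\frac{w_i}{n^4}\Big(1-\frac2n-\frac12\Big)\ \ge\ 0 . \qedhere
\]
\end{proof}

\subsection{Inequalities $\Rightarrow$ Tournament}

Let $Q\in\G$. A \emph{labelling} of a set $S$ of players is an injection
$\lambda:S\to[n]$ such that $q_{ij}=p_{\lambda(i)\lambda(j)}$ for all
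$i,j\in S$. Fix a set $K\subset[n]$ with one or two elements. Call $S$
\emph{good} if it has a labelling whose image misses at least one element of
$K$. Subsets of good sets are good, and $[n]$ is not good.

A \emph{cover} of a graph is a set of vertices meeting every edge. We allow
loops and count them as edges.

\begin{lemma}\label{lem:cover}
Let $n\ge18$ and $Q\in\G$. There are a graph $\Gamma$ on $[n]$ with at least
one edge, and a set $J$ of at most $72$ players, such that for every
$D\subset[n]$ with $|D|\le8$,
\[
[n]\setminus D\text{ is good}\iff D\text{ covers }\Gamma
\iff D\cap J\text{ covers }\Gamma .
\]
\end{lemma}

\begin{proof}
Call a set \emph{large} if it has at least $n-8$ elements. Two large sets have
at least two common elements. Since $P$ is generic, an off-diagonal entry
$q_{ij}$ determines the labels of both $i$ and $j$. Hence any two labellings
of large sets agree wherever both are defined. Let $U$ be the union of the
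large good sets. Their labellings combine into one map $\lambda:U\to[n]$.

Let $\Gamma$ have a loop at every vertex outside $U$. Join distinct
$i,j\in U$ if
\[
\lambda(i)=\lambda(j),\quad\text{or}\quad
q_{ij}\ne p_{\lambda(i)\lambda(j)},\quad\text{or}\quad
\{\lambda(i),\lambda(j)\}=K .
\]
When $|K|=1$, no value of $\lambda$ lies in $K$. So for either size of $K$, a
large set is good exactly when it contains no edge. This is the first
equivalence. As $[n]$ is not good, $\Gamma$ has an edge.

Let $J$ be the union of the inclusion-minimal covers of size at most $8$. The
second equivalence is then immediate. To bound $|J|$, we may assume that there
is such a cover $D_0$. Let $D$ be another, and let $v\in D\setminus D_0$. By
minimality, some edge meets $D$ only in $v$. This edge meets $D_0$, so it
joins $v$ to a vertex $u\in D_0\setminus D$. All neighbors of $u$ lie in $D$,
so there are at most $8$ of them. Thus $|J|\le8+8\cdot8$.
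\end{proof}

\begin{proposition}\label{prop:pair}
Let $n\ge10^4$ and let $P$ be generic. Then $(e_a+e_b)/2\in R(P)$ for all
$a\ne b$.
\end{proposition}

\begin{proof}
Take $K=\{a,b\}$. For $Q\in\G$ and $|B|\le7$ let
\[
C(B)=\{i\in[n]:\ [n]\setminus(B\cup\{i\})\text{ is good}\},
\]
and put
\[
g_i=\tfrac12\one\{i\in C(\emptyset)\},\qquad
w(B)=\max\big(0,\,1-\tfrac12|C(B)|\big).
\]
These families are equivariant. We check the other hypotheses of
Lemma~\ref{lem:balance} with $s=72$. The conditions on $n$ hold, since
$400\cdot72^7<10^{16}$.

The number $g_i$ does not depend on the entries involving $i$, so $g$ is
monotone. Each member of $C(\emptyset)$ covers $\Gamma$ by itself, and
$\Gamma$ has an edge, so $|C(\emptyset)|\le2$. This gives (a). The set $C(B)$
grows with $B$ and depends only on the entries among the players outside $B$,
which gives (b). By Lemma~\ref{lem:cover}, $B\cup\{i\}$ covers $\Gamma$ if and
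only if $(B\cap J)\cup\{i\}$ does. So $C(B)=C(B\cap J)$, which gives (c).

We obtain a rule $f\ge g$. At $Q=P$, the identity labelling shows that
$a,b\in C(\emptyset)$. Hence $f_a(P)\ge1/2$ and $f_b(P)\ge1/2$, and so
$f(P)=(e_a+e_b)/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:main}]
Proposition~\ref{prop:nec} gives II $\Rightarrow$ III and
$\A_n\subseteq\B_n$.

If a point of $\B_n$ has a coordinate outside $\{0,\frac12,1\}$, then it has
two such coordinates, and a little mass can be moved between them in either
direction. So every corner of $\B_n$ is either $e_1$ or of the form
$(e_a+e_b)/2$ with $a\ne b$. Choosing uniformly among the players with the
largest row sum is a rule, and its value at a generic doubly monotonic $P$ is
$e_1$. Together with Proposition~\ref{prop:pair}, this shows that
$\B_n\subseteq R(P)$.

The vectors satisfying III are interior to $\B_n$, so
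Proposition~\ref{prop:rr} gives III $\Rightarrow$ I. They are also dense in
$\B_n$, so $\A_n=\B_n$.
\end{proof}

\subsection{Extension to players without a ranking}

The same method determines the win vectors for almost every match matrix,
whether or not it is doubly monotonic.

\begin{theorem}\label{thm:general}
Let $n\ge10^6$ and let $P$ be any generic match matrix. A vector
$x\in\Delta_n$ is the win vector at $P$ of a symmetric honest tournament if
and only if all its coordinates are positive and $x_j<1/2$ for every dominated
player $j$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Arguing with corners as above, it
suffices to show that $e_a\in R(P)$ for every undominated player $a$.

Take $K=\{a\}$. For $Q\in\G$, let $U,\lambda,\Gamma,J$ be as in
Lemma~\ref{lem:cover} and its proof. For $|B|\le7$, call $i$ a
\emph{$B$-claimant} if $S=[n]\setminus(B\cup\{i\})$ is good, and either
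$i\in B$ or $q_{il}\ge p_{a\lambda(l)}$ for all $l\in S$. Let $g_i=1$ if $i$
is an $\emptyset$-claimant, and let $w(B)=1$ if there is no $B$-claimant.
Otherwise these numbers are $0$. Both families are equivariant, and $g$ is
monotone. Hypothesis (b) of Lemma~\ref{lem:balance} holds, because the entries
within $S$ determine $\lambda$ on $S$, and a claimant remains one when $B$ is
enlarged.

For (a), suppose that $i\ne j$ are both $\emptyset$-claimants. Then $\lambda$
maps both $[n]\setminus\{i\}$ and $[n]\setminus\{j\}$ bijectively onto
$[n]\setminus\{a\}$, so $\lambda(i)=\lambda(j)=k$ for some $k\ne a$. For
$l\ne i,j$ we have $p_{k\lambda(l)}=q_{il}\ge p_{a\lambda(l)}$, and here
$\lambda(l)$ runs through all labels other than $a$ and $k$. Also both
$q_{ij}$ and $q_{ji}$ are at least $p_{ak}$, so $p_{ak}\le1/2$. Thus $k$
dominates $a$, a contradiction.

For (c), let $Z_i=\{l\in U\setminus\{i\}: q_{il}<p_{a\lambda(l)}\}$. Let $J'$
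be the union of $J$ and all the sets $Z_i$ with $i\in J$ and $|Z_i|\le7$. Then
$|J'|\le576$. Suppose that $i$ is a $B$-claimant, and put $B'=B\cap J'$. We
must find a $B'$-claimant. If $B$ covers $\Gamma$, then so does $B'$, and any
member of this nonempty set will do. Otherwise $i\notin B$. Since
$(B\cup\{i\})\cap J$ is a cover, it follows that $i\in J$. Also
$Z_i\subseteq B$, so $Z_i\subseteq B'$. As $B'\cup\{i\}$ is a cover, $i$ is a
$B'$-claimant.

Lemma~\ref{lem:balance} applies with $s=576$, since $400\cdot576^7<10^{24}$.
At $Q=P$, player $a$ is an $\emptyset$-claimant, so the resulting rule has
$f(P)=e_a$.
\end{proof}

\section{Four or more players}\label{sec:four}

We turn to Theorem~\ref{thm:four}. Fix a generic $P$. A \emph{transfer} is an
equivariant monotone map $T:\G\to\R^n$ whose coordinates add up to $0$. The
values $T(P)$ of all transfers form a convex cone $\C(P)$ in the hyperplane
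$H=\{y:\sum_iy_i=0\}$.

If $T$ is a transfer, then $(1/n,\dots,1/n)+\eta T$ is a rule for small
$\eta>0$, because $\G$ is finite. So if $\C(P)=H$, then the uniform vector is
interior to $R(P)$. By Proposition~\ref{prop:rr}, it is therefore enough to
find, for each $n\ge4$, a generic doubly monotonic $P$ with $\C(P)=H$.

\subsection{Four players}

\begin{proposition}\label{prop:n4}
We have $\C(P)=H$ for the generic doubly monotonic matrix
\[
P=\begin{pmatrix}
0.50&0.70&0.80&0.90\\
0.30&0.50&0.60&0.81\\
0.20&0.40&0.50&0.71\\
0.10&0.19&0.29&0.50
\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Let $a<b$, and let $c,d$ be the other two players. For each pair $i\ne j$,
with complementary pair $\{k,l\}$, let $j$ pay $i$ the signed amount
$2q_{ij}-1$ if $q_{kl}\in\{p_{cd},p_{dc}\}$, and nothing otherwise. The net
receipts form a transfer whose value at $P$ is $(2p_{ab}-1)(e_a-e_b)$. Hence
\begin{equation}\label{eq:up}
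e_1-e_2,\quad e_2-e_3,\quad e_3-e_4\ \in\ \C(P).
\end{equation}

We now move mass in the other direction. The \emph{margin} of $r$ over $i$ is
defined to be $0$ if $q_{ri}<0.7$, to be $1$ if $0.7\le q_{ri}<0.8$, and to be
$2$ if $q_{ri}\ge0.8$. For every ordered pair $i\ne r$, let $i$ pay $r$ the
amount $m(t;S)$ in the table below. Here $t$ is the margin of $r$ over $i$,
and $S$ is the multiset of the margins of $r$ over the other two players.
\[
\begin{array}{c|rrrrrr}
S&00&01&02&11&12&22\\ \hline
t=0&0&0&0&0&-1&0\\
t=1&0&0&0&0&-1&2\\
t=2&0&1&0&2&-1&2
\end{array}
\]
Each column is nondecreasing in $t$. Nonzero payments to $r$ occur only when
his three margins are $012$, $112$, $122$ or $222$. In these cases the totals
are, respectively,
\[
-1+0+1=0,\qquad -1-1+2=0,\qquad 2-1-1=0,\qquad 2+2+2=6 .
\]
So the total paid to $r$ is nondecreasing in each of his margins. Raising
$q_{ij}$ affects the net receipts $T_i(Q)$ of player $i$ only through the
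total paid to $i$, which cannot fall, and the payment from $i$ to $j$, which
cannot rise. Thus $T$ is a transfer.

At $P$, the margins of player $1$ over players $2,3,4$ are $1,2,2$. The
margins of the other three players form the multisets $002$, $001$ and $000$.
Hence $T(P)=(0,-2,1,1)$. The transpose $P^{\top}$ has the same margins with
the order of the players reversed, so $T(P^{\top})=(1,1,-2,0)$. The map
$Q\mapsto-T(Q^{\top})$ is again a transfer, since transposing and changing
sign each reverse monotonicity. Therefore $\C(P)$ contains
\[
T(P)-T(P^{\top})=(-1,-3,3,1)=-(e_1-e_2)-4(e_2-e_3)-(e_3-e_4).
\]
All three coefficients are negative, so this vector and the basis
\eqref{eq:up} generate $H$ as a cone.
\end{proof}

\subsection{Five or more players}

Here two players bet on which of them does better against a third. Some of
the stakes are negative, but the total stake of each player is not.

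\begin{proposition}\label{prop:n5}
If $n\ge5$, then $\C(P)=H$ for every generic $P$.
\end{proposition}

\begin{proof}
Given $a\ne b$, we show that $e_a-e_b\in\C(P)$. Choose three further players
$c,d,r_0$. Call the $n-1$ distinct numbers $u_k=p_{kr_0}$, $k\ne r_0$,
\emph{native}. Define a symmetric matrix $(E_{ij})_{i,j\ne r_0}$ by
\[
E_{ac}=E_{bd}=1,\qquad E_{ad}=E_{bc}=-1,
\]
with $E_{ij}=0$ for all other unordered pairs and on the diagonal. Its row
sums are $0$. For a multiset $S$ of $n-3$ numbers, define the stake
\[
E(S)=\begin{cases}
E_{ij}&\text{if $S$ consists of the native numbers other than $u_i,u_j$, once each},\\
0&\text{if $S$ contains no native number},\\
2&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{claim:stake}
For every multiset $S'$ of $n-2$ numbers, $\sum_{u\in S'}E(S'-u)\ge0$. Here
the sum counts multiplicities, and $S'-u$ is $S'$ with one copy of $u$
removed.
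\end{claim}

To prove the claim, we may assume that some term is negative. Then $S'$
consists of a set $S$ of $n-3\ge2$ distinct native numbers and one more number
$v$. If $v$ is native and $v\notin S$, the sum is a row sum of $(E_{ij})$ and
equals $0$. Otherwise $v$ is repeated or is not native. Removing a copy of $v$
then gives at most two terms, each equal to $-1$. Every other term equals $2$,
and there is at least one such term. This proves the claim.

For a nondecreasing function $\phi:[0,1]\to\R$, put
\[
T^\phi_i(Q)=\sum_{r\ne i}\ \sum_{j\ne i,r}
E\big(\{q_{kr}:k\ne i,j,r\}\big)\,\big(\phi(q_{ir})-\phi(q_{jr})\big).
\]
This map is equivariant. The summand is antisymmetric in $i$ and $j$, so the
coordinates add up to $0$. The entries involving $i$ enter $T^\phi_i$ only
through the numbers $\phi(q_{ir})$, and their coefficients are nonnegative by
Claim~\ref{claim:stake}. So $T^\phi$ is a transfer.

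Since $P$ is generic, $p_{kr}$ is not native when $r\ne r_0$. Thus only
$r=r_0$ contributes at $Q=P$, and
\[
T^\phi(P)=\big(\phi(u_d)-\phi(u_c)\big)(e_a-e_b)
+\big(\phi(u_b)-\phi(u_a)\big)(e_c-e_d).
\]
Exchanging $c$ and $d$ in the construction changes the sign of this vector, so
$-T^\phi(P)\in\C(P)$ as well. Finally, for $\phi(t)=\one\{t\ge u_d\}$ and
$\psi(t)=\one\{t>u_d\}$ we get $T^\phi(P)-T^\psi(P)=e_a-e_b$.
\end{proof}

Propositions \ref{prop:n4} and \ref{prop:n5} complete the proof of
Theorem~\ref{thm:four}.

\begin{remark}
Take a variable $z_u$ for each value $u\in\{v_0,\dots,v_M\}$, and consider the
form $\sum_SE(S)z^S/S!$ in multi-index notation. It has negative coefficients.
Claim~\ref{claim:stake} says that its product with $\sum_uz_u$ has none. This
is the multiplier of P\'olya's theorem on positive forms \cite{Po}, which
Mossel and Peres \cite{MP} used to obtain nonnegative coefficients for
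simulating coins.
\end{remark}

\section{Small tournaments and open problems}\label{sec:open}

\subsection{A bound for at most six players}

The following extends the bound $\pi_3\le1/3$ for three players
\cite[Section 3]{HMW}, by the same method.

\begin{proposition}
For $n\ge3$, every symmetric honest tournament satisfies
$\pi_n(P)\le(n+5)/24$ at every doubly monotonic $P$. Hence $\A_n\ne\B_n$ for
$3\le n\le6$.
\end{proposition}

\begin{proof}
For $u\in[n]^n$, consider the match matrix with entries $p_{u_iu_j}$. Players
with equal values of $u_i$ have equal winning probabilities. By
Proposition~\ref{prop:nec}(a), lowering the index $u_i$ cannot hurt player
$i$. Write $x=\pi_n(P)$.

At $u=(1,2,\dots,n-1,2)$, players $2$ and $n$ each get at least $x$, so player
$1$ gets at most $1-2x$. Now change $u_1$ to $2$. Then players $1$, $2$ and
$n$ each get at most $1-2x$. Each of the other $n-3$ players gets at most
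$1/4$, because lowering his index to $2$ would make him one of four identical
players. Thus $1\le3(1-2x)+(n-3)/4$, which is the stated bound.
\end{proof}

\subsection{Questions}

\begin{problem}
What is the least $n\ge3$ with $\A_n=\B_n$? What is $\A_4$?
\end{problem}

The first number lies between $7$ and $10^4$. We have not optimized the
constants in Section~\ref{sec:many}.

\begin{problem}
How many matches does a symmetric honest tournament need in order to give the
two weakest of $n$ players total probability $0.99$, for a suitable doubly
monotonic matrix?
\end{problem}

Our round robins play enough matches to identify every entry of $P$, which may
be far more than necessary.

\end{document}
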